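# Competing first passage percolation with finite variance degrees: the size of the loser and general passage times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlberg, Deijfen and Janson studied two infections with exponential passage times of rates $\lambda_1<\lambda_2$ on a configuration model with finite variance degrees. They proved that the slower one takes $o(n)$ vertices, and conjectured that it takes order $n^{\lambda_1/\lambda_2}$. We determine the exact scale and the limit law of the number of vertices of each type, for all continuous passage time laws, all supercritical finite variance degree sequences, and seed sets of total degree $o(n)$. This gives a necessary and sufficient condition for the conjecture: for i.i.d. degrees it holds if and only if $\mathbb E[D^2\log^+D]<\infty$. We also characterise coexistence for general passage times.

## 1. Introduction

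### The model

Consider the configuration model with degrees $d_1,\dots,d_n\ge0$ and even sum $\ell$. Let $D_n$ be the degree of a uniform vertex, and put $\nu_n=\mathbb E[D_n(D_n-1)]/\mathbb ED_n$. Throughout we assume:

**(A)** $D_n\to D$ in distribution, $\mathbb ED_n^2\to\mathbb ED^2<\infty$, $\mu:=\mathbb ED>0$, and $\nu:=\lim\nu_n>1$.

Some statements also use:

**(B)** $D_n^2\log^+D_n$ is uniformly integrable.

Let $g(x)=\mathbb Ex^D$, let $\xi$ be the root of $g'(x)=\mu x$ in $[0,1)$, and put $\zeta=1-g(\xi)$. The giant component has $\zeta n+o_P(n)$ vertices [11].

Type $i\in\{1,2\}$ crosses edges in i.i.d. times with an atomless law $F_i$ on $(0,\infty)$. A vertex keeps the type that reaches it first and transmits only that type. Let $N_i$ be the final number of vertices of type $i$. For $m>1$ define $\alpha_i(m)$ by
$$m\int e^{-\alpha_i(m)w}F_i(dw)=1 .$$
The Malthusian parameters are $\alpha_i=\alpha_i(\nu)$ and $\alpha_{i,n}=\alpha_i(\nu_n)$. Put $\rho=\alpha_1/\alpha_2$ and $\rho_n=\alpha_{1,n}/\alpha_{2,n}$. For exponential laws, $\alpha_i(m)=\lambda_i(m-1)$ and $\rho_n=\rho=\lambda_1/\lambda_2$.

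The types start from disjoint deterministic sets of non-isolated vertices with total degrees $b_1,b_2\ge1$. We assume that $b_1+b_2=o(n)$ and that each $b_i$ is either constant or tends to infinity. We also allow *random seeds*, meaning one uniformly chosen vertex for each type.

We write $X_n\asymp_P x_n$ if $\log(X_n/x_n)$ is tight. *Coexistence* means that $N_1\asymp_P n$ and $N_2\asymp_P n$.

### Previous results

Ahlberg, Deijfen and Janson [1] treat exponential passage times and random seeds under (A), with all degrees at least 2. They prove that $N_1/n$ has a non-degenerate limit if $\lambda_1=\lambda_2$ and tends to $0$ if $\lambda_1<\lambda_2$. They leave open the conjectured order $n^{\lambda_1/\lambda_2}$, general passage times, growing or high-degree seeds, and vertices of degree one.

Antunović, Dekel, Mossel and Peres [2] found the limit law of the loser, also for growing seeds, for random regular graphs with exponential passage times.

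Van der Hofstad [8] posed the problem of general passage times again. He suggested that coexistence requires $\alpha_1=\alpha_2$ and that $n$-dependent corrections may matter. For such passage times, the spread of a *single* type is understood for bounded degrees [3] and under (B) [4, 5]. Infinite variance degrees behave differently [7, 8]. To my knowledge, [1] and [2] are the best previous results for the present problem.

### New results

Put
$$m_n(h)=\frac1\ell\sum_v d_v(d_v-1)e^{-hd_v},\qquad a_{i,n}(h)=\alpha_i\Big(\max\Big\{m_n(h),\frac{1+\nu}2\Big\}\Big).$$
Let $y_1,y_2$ solve
$$y_i'=a_{i,n}(h_i)\,y_i,\qquad h_i=\frac1{y_i}+\frac{\bar y}n,\qquad \bar y=y_1+y_2, \tag{1}$$
with $y_i(0)=b_i$ if $b_i\to\infty$, and $y_i(0)=1$ otherwise. Define $T_n$ by $\bar y(T_n)=n$, and set
$$A_{i,n}=y_i(T_n).$$
The two terms of $h_i$ express two cut-offs. A population of size $y_i$ has not yet met degrees much above $y_i$, and vertices of degree much above $n/\bar y$ are already taken.

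**All results are conditional on the event** $\mathcal G_n=\{N_i\ge\sqrt{A_{i,n}}\text{ for }i=1,2\}$ **that both types take off.** We show that $\mathbb P(\mathcal G_n)$ has a positive limit, equal to $1$ if all degrees are at least 2. For random seeds, $\mathcal G_n$ agrees, up to probability $o(1)$, with the event that both seeds lie in the giant component.

**Theorem 1.** *Under (A), $N_i\asymp_P A_{i,n}$ for $i=1,2$. If $A_{i,n}/n\to p_i$, as always holds along subsequences, then*
$$\Big(\frac{N_1}{A_{1,n}},\frac{N_2}{A_{2,n}}\Big)\xrightarrow{d}(G_1,G_2)\in(0,\infty)^2 .$$
*Here $G_1,G_2$ are deterministic functions, given in (11), of independent variables $W_1,W_2\in(0,\infty)$. These are the branching process limits of Section 4, conditioned on survival. Moreover:*

*(i) If $p_1=0$, then $G_1=C_*W_1W_2^{-\rho}$ for a constant $C_*=C_*(D,F_1,F_2)$. For exponential laws, $C_*=(\nu-1)^{1-\rho}J$, where*
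$$J=\rho\int_\xi^1g'(x)\big(\mu x-g'(x)\big)^{\rho-1}dx .$$

*(ii) If $F_1=F_2$, then $G_i=\zeta W_i/(p_1W_1+p_2W_2)$.*

**Theorem 2 (the conjecture of [1]).** *Take random seeds and exponential laws with $\lambda_1<\lambda_2$. Put*
$$\Lambda_n=\mathbb E\big[D_n^2\log^+\min(D_n,\,n/D_n^2)\big].$$

*(a) There are $c,C>0$ with $c\Lambda_n-C\le\log(n^\rho/A_{1,n})\le C\Lambda_n+C$. Hence $N_1\asymp_P n^{\lambda_1/\lambda_2}$ if and only if $\Lambda_n$ is bounded. If $\mathbb E[D^2\log^+D]=\infty$, then $N_1=o_P(n^{\lambda_1/\lambda_2})$.*

*(b) Under (B), $N_1/n^\rho\xrightarrow{d}JZ_1Z_2^{-\rho}$. Here $Z_i$ is the limit of $e^{-\alpha_it}$ times the population size of the type $i$ branching process, conditioned on survival.*

Thus the conjecture fails under the hypotheses of [1], for example when $\mathbb P(D=d)\propto d^{-3}(\log d)^{-2}$ for $d\ge2$. For i.i.d. degrees it holds exactly when $\mathbb E[D^2\log^+D]<\infty$.

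**Theorem 3 (general passage times).**

*(a) For random seeds and $\alpha_1<\alpha_2$, we have $A_{1,n}=n^{\rho+o(1)}$, so Theorem 1(i) applies. Under (B), $A_{1,n}/n^{\rho_n}$ converges in $(0,\infty)$.*

*(b) Under (B), $N_1\asymp_P\min\{n,\ b_1(n/b_2)^{\rho_n}\}$, and symmetrically for $N_2$. Coexistence holds if and only if*
$$\frac{\log(n/b_1)}{\alpha_{1,n}}-\frac{\log(n/b_2)}{\alpha_{2,n}}=O(1).$$
*For random seeds, read $b_1=b_2=1$.*

*(c) Take random seeds, and either i.i.d. degrees with $\mathbb E[D^2\log^+D]<\infty$ or the Erdős–Rényi graph $G(n,\nu/n)$. Coexistence holds if and only if $\alpha_1=\alpha_2$. If $\alpha_1<\alpha_2$, then $N_1/n^{\alpha_1/\alpha_2}$ converges in distribution to a positive constant times $W_1W_2^{-\rho}$.*

For random seeds, all three theorems also hold for the uniform simple graph with the given degrees. Theorem 3(b) answers two further questions.

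* *Hubs.* Assume (B) and exponential laws with $\lambda_1<\lambda_2$. Start the slow type at one vertex of degree $b_1$ and the fast type at a vertex of fixed degree. Then $N_1\asymp_P n$ exactly when $b_1$ is at least of order $n^{1-\lambda_1/\lambda_2}$. Degrees are $o(\sqrt n)$, so this can happen if and only if $\lambda_1>\lambda_2/2$.
* *Finite-$n$ corrections matter.* Let $F_1$ be exponential and $F_2$ a Gamma law of shape 2, scaled so that $\alpha_1=\alpha_2$. Then $\alpha_1(m)\propto m-1$ and $\alpha_2(m)\propto\sqrt m-1$ have different derivatives at $\nu$. For bounded degrees with $\nu_n-\nu\asymp(\log n)^{-1/2}$, random seeds do not coexist.

The main step of the proof is Proposition 7, which shows that (1) tracks the process within a factor $1+o(1)$ throughout the phase of exponential growth.

## 2. The exploration

The letters $c,C$ denote positive constants independent of $n$, and $n$ is large. We write $F*f(t)=\int f(t-w)F(dw)$ and $\psi=g''/\mu$. The function $\psi$ increases to $\psi(1)=\nu$, and $\psi(\xi)<1$ by strict convexity of $g'$.

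Let $D_n^*,D^*$ be the size-biased versions of $D_n,D$. By (A), $(D_n^*)$ is uniformly integrable. Hence $a_{i,n}$ converges uniformly to the analogous function $a_i$ built from $D$, with $a_i(0)=\alpha_i$. Also $c\le a_{i,n}\le C$. So $\log y_1$, $\log y_2$ and $\log\bar y$ have derivatives in $[c,C]$. In particular $T_n\to\infty$, $A_{i,n}/b_i\to\infty$, and
$$h_i(t)\le e^{-ct}+e^{-c(T_n-t)}\qquad(0\le t\le T_n). \tag{2}$$

Define
$$\omega_n(h)=\mathbb E\Big[D_n^*\min\Big(hD_n^*,\frac1{hD_n^*}\Big)\Big],\qquad \eta(\varepsilon)=\sup_n\mathbb E[D_n^*\min(1,\varepsilon D_n^*)].$$
Then $\eta(\varepsilon)\to0$ as $\varepsilon\to0$. The function $\omega_n$ is subadditive, and it changes by a bounded factor when $h$ does. Suppose that numbers $h_r\le\varepsilon$ differ pairwise by factors of at least $e^c$. Summing geometric series inside the expectation gives
$$\sum_r\omega_n(h_r)\le C\eta(\varepsilon). \tag{3}$$
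The same holds for the function $\omega$ built from $D^*$.

### Construction

We use the labelling device of Janson and Luczak [11]. Give all half-edges i.i.d. $\mathrm{Exp}(1)$ labels. When a vertex receives type $i$, its unpaired half-edges become *active* of type $i$ and start independent $F_i$-clocks. When the clock of a still unpaired half-edge rings, pair it with the other unpaired half-edge of smallest label. Both cease to be active. The partner's vertex, if uninfected, receives the type of the ringing half-edge.

Let $\theta_n(t)$ be the label of the last partner chosen by time $t$, initially $0$. Let $\mathcal F_t$ contain the history and the ring times of the active half-edges, but not the labels of unpaired half-edges. Given $\mathcal F_t$, those labels exceed $\theta_n(t)$ by i.i.d. $\mathrm{Exp}(1)$ amounts, so partners are uniform. An edge can transmit only from the endpoint infected first, so this construction has the law of the competition process.

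By time $t$, let $K_i(t)$ count the pairings initiated by type $i$, $B_i(t)$ the activated type $i$ half-edges, and $N_i(t)$ the type $i$ vertices. All vanish for $t<0$. Put
$$K=K_1+K_2,\qquad x_n=\sqrt{1-2K/\ell}.$$

For a fixed type, let the $j$th activated half-edge have activation time $s_j$, clock $X_j$ and label $\theta_n(s_j)+E_j$. By lack of memory, the pairs $(X_j,E_j)$ are i.i.d. with law $F_i\otimes\mathrm{Exp}(1)$. We extend them to an infinite i.i.d. sequence, with $s_j=\infty$ for the added terms. Half-edge $j$ initiates a pairing exactly when
$$E_j>\theta_n((s_j+X_j)-)-\theta_n(s_j). \tag{4}$$

### Laws of large numbers

Call random variables $\Xi_n(H)\ge0$, nonincreasing in $H$, *negligible* if $\lim_{H\to\infty}\limsup_n\mathbb P(\Xi_n(H)>\delta)=0$ for all $\delta>0$. For every $\delta>0$ there are then events $\Omega_n$ with
$$\liminf_n\mathbb P(\Omega_n)\ge1-\delta,\qquad\lim_{H\to\infty}\limsup_n\sup_{\Omega_n}\Xi_n(H)=0 .$$
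Indeed, choose $H_q$ with $\limsup_n\mathbb P(\Xi_n(H_q)>1/q)<\delta2^{-q}$, and impose $\Xi_n(H_q)\le1/q$ for $q\le q_n$, where $q_n\to\infty$ slowly. The same argument handles countably many families at once. A *good sequence* is a choice of one outcome in $\Omega_n$ for each $n$ in some subsequence.

**Lemma 4.** *The $\Omega_n$ can be chosen so that the following hold along every good sequence, for all $L=L_n\to\infty$, $q<\infty$ and $x_0\in(0,1)$.*

*(a) $L^{-1}\sum_{j\le qL}\delta_{(j/L,X_j,E_j)}\to\mathrm{Leb}_{[0,q]}\otimes F_i\otimes\mathrm{Exp}(1)$ weakly.*

*(b) Uniformly in $t$, we have $e^{-\theta_n}-x_n\to0$ and*
$$\frac1n\sum_{v\text{ uninfected}}d_v-x_ng'(x_n)\to0,\qquad \frac1n\sum_{v\text{ uninfected}}d_v(d_v-1)-x_n^2g''(x_n)\to0 .$$

*(c) Let $\sigma_n=\inf\{t:x_n(t)\le x_0\}$. Uniformly in $0\le t\le\sigma_n$ with $K_i(t)\le qL$,*
$$B_i(t)=b_i+\int_0^t\psi(x_n)\,dK_i+o(L),\qquad N_i(t)=N_i(0)+\int_0^t\frac{g'(x_n)}{\mu x_n}\,dK_i+o(L).$$

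*Proof.* Part (a) is the strong law for the pairs $(X_j,E_j)$.

(b) The successive increments of $\theta_n$ are independent exponentials with rates $\ell-1,\ell-3,\dots$. Kolmogorov's inequality gives the first claim while $x_n$ is bounded below, and monotonicity extends it to all times. A non-seed vertex is uninfected exactly when all its labels exceed $\theta_n$. Apply Glivenko–Cantelli for each degree. By uniform integrability, large degrees and the $o(n)$ seeds may be ignored.

(c) Let $O_j$ be the number of half-edges activated by the $j$th type $i$ pairing, and $0$ if that pairing does not occur by $\sigma_n$. Let $\bar O_j$ be its conditional mean given the preceding history. For $d\ge2$, the conditional probability that $O_j=d-1$ is at most $C\,\mathbb P(D_n^*=d)$. Hence each of
$$\sum_{j\ge j_0}\mathbb P(O_j>j),\qquad\sum_{j\ge j_0}\frac{\mathbb E[O_j^2;O_j\le j]}{j^2},\qquad\sup_{j\ge j_0}\mathbb E[O_j1_{O_j>j}\mid\text{past}]$$
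is at most $C\eta(1/j_0)$. Apply Doob's inequality to the sum over $j\geq j_0$ of the conditionally centred variables $O_j1_{O_j\le j}/j$, and then sum by parts. The terms $j<j_0$ have total mean at most $Cj_0$. It follows that
$$\sup_k\frac1{k+H}\Big|\sum_{j\le k}(O_j-\bar O_j)\Big|$$
is negligible. By (b), $\bar O_j=\psi(x_n)+o(1)$ uniformly over the pairings that occur. The proof for $N_i$ is the same, with bounded increments. ∎

For a given good sequence and $L$, part (c) remains true if $x_0\to0$ slowly enough. We record four consequences, valid along good sequences.

**(C1)** Let $R_i(t)=\#\{j:s_j+X_j\le t\}$. Then $R_i(t)=F_i*B_i(t)+o(L)$, uniformly while $B_i(t)\le qL$.

To see this, split $[1,qL]$ into $k$ equal blocks. The threshold $t-s_j$ is monotone in $j$, so on each block it lies between its end values. Apply Lemma 4(a) on each block. The resulting upper and lower bounds differ by a telescoping sum of size at most $qL/k+o(L)$. Let $k\to\infty$.

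**(C2)** If $b_i+K_i(t_n)=O(L)$, the functions $s\mapsto K_i((t_n+s)\wedge\sigma_n)/L$ are relatively compact for locally uniform convergence, with continuous limits.

Let $\varpi$ be the modulus of continuity of the distribution function $F_i$. For $t<t'\le\sigma_n$ with $K_i(t')=O(L)$, (C1) and Lemma 4(c) give
$$K_i(t')-K_i(t)\le R_i(t')-R_i(t)\le\varpi(t'-t)\,\big(b_i+\nu K_i(t')\big)+o(L).$$
The function $K_i$ has unit jumps. Using steps with $\nu\varpi(t'-t)\le1/2$, up to the first passage of a large multiple of $L$, we obtain local boundedness. The same inequality then gives asymptotic equicontinuity.

**(C3)** If $b_i+K_i(t_n)=O(L)$ and $K(t_n)=o(n)$, then uniformly on $[0,t_n]$,
$$B_i=b_i+\nu K_i+o(L),\qquad K_i=F_i*B_i+o(L).$$
Indeed $\theta_n(t_n)\to0$, so by Lemma 4(a) only $o(L)$ active type $i$ half-edges are chosen as partners by time $t_n$.

**(C4)** Suppose $B_i(t_n+s)/L\to\beta(s)$ for $s\le s_0$, with $\beta$ continuous and $\beta(-\infty)=0$. Then Lemma 4(a) gives the weak convergence
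$$L^{-1}\sum_{j:\,s_j\le t_n+s_0}\delta_{(s_j-t_n,X_j,E_j)}\to d\beta\otimes F_i\otimes\mathrm{Exp}(1).$$

Write $t_e$ for the ring time of a half-edge $e$, and put
$$V_i(t)=\sum_{e\text{ active of type }i\text{ at }t}e^{-\alpha_i(t_e-t)},\qquad \kappa_i=\nu\alpha_i\int we^{-\alpha_iw}F_i(dw).$$

**Lemma 5.** *Along a good sequence, suppose $K_i(t_n)/b_i\to\infty$ and $K(t_n)=o(n)$. Then $B_i(t_n)/K_i(t_n)\to\nu$ and $V_i(t_n)/K_i(t_n)\to\kappa_i$.*

The proof uses the following published result.

**Theorem 6 (Lau and Rao [12]).** *Let $\pi$ be a finite non-lattice measure on $(0,\infty)$. Suppose a continuous $f\ge0$ with $f(0)=1$ satisfies $f(s)=\int f(s+w)\pi(dw)$ for all $s\ge0$. Then $f(s)=e^{-\gamma s}$, where $\int e^{-\gamma w}\pi(dw)=1$.*

*Proof of Lemma 5.* Take $L=K_i(t_n)$. By (C2) and (C3), every subsequential limit $k$ of $K_i(t_n+\cdot)/L$ on $(-\infty,0]$ is continuous, with $k(0)=1$ and $k=\nu F_i*k$. Theorem 6 gives $k(s)=e^{\alpha_is}$. So (C4) applies with $\beta(s)=\nu e^{\alpha_is}$. Since only $o(L)$ active type $i$ half-edges have been chosen as partners,
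$$\frac{V_i(t_n)}L\to\iint_{r\le0<r+w}e^{-\alpha_i(r+w)}\,\nu\alpha_ie^{\alpha_ir}\,dr\,F_i(dw)=\kappa_i .\qquad∎$$

## 3. The phase of exponential growth

**Proposition 7.** *Given $\Gamma\ge1$ and $\delta>0$, there is $\varepsilon>0$ such that the following holds for all large $n$ and all $t_0\ge0$. Let $(y_1,y_2)$ be any solution of the equations (1) on $[t_0,\infty)$ with $\mathcal F_{t_0}$-measurable initial values. Let $\mathcal E$ be the event that*
$$y_i(t_0)\ge b_i/\varepsilon,\qquad\bar y(t_0)\le\varepsilon n,\qquad\Gamma^{-1}\le K_i(t_0)/y_i(t_0)\le\Gamma\qquad(i=1,2).$$
*On $\mathcal E$ define $t_1$ by $\bar y(t_1)=\varepsilon n$. Then*
$$\mathbb P\Big(\mathcal E,\ \max_i\sup_{t_0\le t\le t_1}\Big|\frac{K_i(t)}{y_i(t)}-\frac{K_i(t_0)}{y_i(t_0)}\Big|>\delta\Big)\le\delta .$$

*Proof.* It suffices to show that the probability tends to $0$ whenever $n\to\infty$ and $\varepsilon\to0$. In Steps 1–4 we condition on $\mathcal F_{t_0}$ and assume $\mathcal E$. Constants may depend on $\Gamma$, but not on the conditioning.

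Let $\tau$ be the minimum of $t_1$ and the first time $t\ge t_0$ at which, for some $i$, either $K_i/y_i\notin(1/(2\Gamma),2\Gamma)$ or $B_i>2\nu K_i$. On $[t_0,\tau]$ we have $y_i/(2\Gamma)\le K_i\le3\Gamma y_i$.

Fix $i$ and write $h=h_i$, so that $h\le2\varepsilon$ on $[t_0,t_1]$. For $t\ge t_0$ put
$$a(t)=a_{i,n}(h(t\wedge t_1)),\qquad Y(t)=y_i(t_0)\exp\int_{t_0}^ta,\qquad M(t)=\sum_{e\text{ active of type }i\text{ at }t}\frac1{Y(t_e)} .$$
Then $\sup|a-\alpha_i|\to0$. On $[t_0,t_1]$ we have $Y=y_i$ and
$$m_n(h(t))\int e^{-a(t)w}F_i(dw)=1. \tag{5}$$
We claim that
$$\sup_{t_0\le t\le\tau}|M(t)-M(t_0)|\to0\quad\text{in probability}. \tag{6}$$

We may assume $\tau>t_0$. Split $(t_0,t_1]$ into the intervals $I_r=(t_0+r,(t_0+r+1)\wedge t_1]$, $r=0,1,\dots$. Let $Y_r,\bar Y_r,h_{(r)}$ be the values of $y_i,\bar y,h$ at $t_0+r$. Up to time $\tau$, the interval $I_r$ contains at most $CY_r$ type $i$ pairings. By (3) and subadditivity,
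$$\sum_r\Big(\omega_n(1/Y_r)+\omega_n(h_{(r)})+\bar Y_r/n\Big)\to0. \tag{7}$$
The process $M$ changes only at pairings. The time and type of each pairing are determined by the preceding history, so we can compensate $M$ one pairing at a time.

*Step 1: collisions and large degrees.* Up to time $\tau$ we have $M(t-)\le B_i(t-)/Y(t)\le C$. At each pairing, the expected loss from choosing an active type $i$ partner is therefore at most $C/n$. There are at most $C\varepsilon n$ pairings, so the total expected loss is at most $C\varepsilon$.

The probability that, for some $r$, a type $i$ pairing in $I_r$ up to time $\tau$ infects a vertex of degree above $Y_r$ is at most
$$C\sum_rY_r\,\mathbb P(D_n^*>Y_r)\le C\sum_r\omega_n(1/Y_r)\to0 .$$

Let $\chi_v(t)$, for $t\in I_r$, be the indicator that $v$ is uninfected at $t-$ and $d_v\le Y_r$. It remains to control the partial sums, over type $i$ pairings, of
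$$\Theta=-\frac1{Y(t)}+\chi_v(t)\sum_{j=1}^{d_v-1}\frac1{Y(t+X_j')} .$$
Here $t$ is the pairing time, $v$ is the partner's vertex, and the $X_j'$ are the new clocks.

*Step 2: fluctuations.* For $t\in I_r$, the conditional second moment of $\Theta$ is at most
$$CY_r^{-2}\,\mathbb E\min(D_n^*,Y_r)^2=CY_r^{-1}\omega_n(1/Y_r).$$
By (7) and Doob's inequality, the compensated partial sums tend to $0$ uniformly, in probability.

Put $\tilde m(t)=(\ell-2K(t-)-1)^{-1}\sum_vd_v(d_v-1)\chi_v(t)$. By (5), the conditional mean of $\Theta$ has absolute value at most $CY_r^{-1}\big(e(t)+|\tilde m(t)-m_n(h(t))|\big)$, where
$$e(t)=\int\Big|\frac{Y(t)}{Y(t+w)}-e^{-a(t)w}\Big|F_i(dw).$$
So (6) follows once we show that
$$\sum_r\sup_{I_r}e\to0\qquad\text{and}\qquad\sum_r\mathbb E\sup_{t\in I_r,\ t\le\tau}|\tilde m(t)-m_n(h(t))|\to0. \tag{8}$$

*Step 3: variation of the rate.* On $[t_0,t_1]$, the function $e^{-hd}=e^{-d/y_i}e^{-d\bar y/n}$ is a product of two monotone functions with values in $[e^{-\varepsilon d},1]$. Hence the total variation of $a$ satisfies $\mathrm{TV}(a)\le C\eta(\varepsilon)$. The integrand in $e(t)$ is at most $we^{-cw}\,\mathrm{TV}(a;[t,t+w])$. Therefore
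$$\sum_r\sup_{I_r}e\le\mathrm{TV}(a)\int w(w+2)e^{-cw}F_i(dw)\to0 .$$

*Step 4: depletion.* By uniform integrability, $\tilde m$ and $m_n(h)$ both equal $\nu+o(1)$ uniformly up to $\tau$. So we may discard a bounded number of initial intervals. In each remaining $I_r$, the number of pairings made in $(t_0,t)$ lies between $c\bar Y_r$ and $C\bar Y_r$ whenever $t\le\tau$.

Let $U$ be the set of vertices infected by time $t_0$. We claim that
$$\mathbb E\sup_{t\in I_r,\ t\le\tau}|\chi_v(t)-e^{-h(t)d_v}|\le C\min\Big(h_{(r)}d_v,\frac1{h_{(r)}d_v}\Big)+1\{v\in U,\ d_v\bar Y_r\le n\}.$$
There are three cases.

* Suppose $h_{(r)}d_v\le1$. Then $d_v\le Y_r$ and $d_v\bar Y_r\le n$. A vertex $v\notin U$ is hit by the first $C\bar Y_r$ pairings after $t_0$ with probability at most $Cd_v\bar Y_r/n$. The claim follows.
* If $1<h_{(r)}d_v\le2$, the claim is trivial.
* Suppose $h_{(r)}d_v>2$. Either $d_v>Y_r$, in which case $\chi_v=0$, or $d_v\bar Y_r/n\ge h_{(r)}d_v/2$. In the latter case $v$ escapes $c\bar Y_r$ pairings with probability at most $e^{-ch_{(r)}d_v}$.

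Multiply the claim by $d_v^2/n$ and sum over $v$ and $r$. Replacing $\ell-2K-1$ by $\ell$ costs $C\bar Y_r/n$ in $I_r$. By (7), the second sum in (8) is at most
$$o(1)+\frac Cn\sum_{v\in U}d_v^2\,\#\{r:d_v\bar Y_r\le n\}.$$
Since $\bar Y_r$ grows geometrically, the cardinality is at most $C(n/(d_v\bar Y_0))^{1/2}$. By Cauchy–Schwarz, the last term is at most
$$C\Big(\frac1{\bar Y_0}\sum_{v\in U}d_v\Big)^{1/2}\Big(\frac1n\sum_{v\in U}d_v^2\Big)^{1/2}.$$
The first factor is bounded because $\sum_Ud_v\le(B_1+B_2+K)(t_0)\le C\bar Y_0$. The second tends to $0$ because $|U|\le C\varepsilon n$. This proves (8), and hence (6).

*Step 5: removing the stopping time.* Lemma 5 holds for arbitrary good sequences and times. It therefore applies uniformly over outcomes in $\Omega_n\cap\mathcal E$ and $t\in[t_0,\tau]$. Also $Y(t)/Y(t+w)-e^{-\alpha_iw}\to0$ uniformly in $t$ and $w\ge0$. Thus, on this range,
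$$B_i=(\nu+o(1))K_i,\qquad M=(\kappa_i+o(1))K_i/y_i .$$
By (6), outside an event of probability $o(1)$, both ratios $K_i/y_i$ change by $o(1)$ on $[t_0,\tau]$. No stopping condition is then met, so $\tau=t_1$. Finally, $\mathbb P(\Omega_n^c)$ can be made arbitrarily small. ∎

## 4. The initial phase

By (C2) with $L=b_1+b_2+\sqrt n$, we have $K(t)=o_P(n)$ for every fixed $t$.

**Growing seeds.** Suppose $b_i\to\infty$. By (C2) and (C3), $K_i(t)/b_i$ converges in probability to the unique locally bounded solution of $k=F_i+\nu F_i*k$ on $[0,\infty)$. The key renewal theorem gives $e^{-\alpha_it}k(t)\to1/(\nu\kappa_i)$. Also $y_i(t)/b_i\to e^{\alpha_it}$ as $n\to\infty$. We set $W_i=1/(\nu\kappa_i)$.

**Constant seeds.** Suppose $b_i$ is constant. Take a Bellman–Harris process with $b_i$ ancestors, lifetime law $F_i$ and offspring law $D^*-1$, independently for the two types. It does not explode, and it survives with probability $1-\xi^{b_i}$. Let $\hat K_i(t)$ count its deaths by time $t$.

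During $o(n)$ pairings, the law of the partner's degree stays within $o(1)$ of that of $D^*$ in total variation. The partner of a given pairing is active with probability $o(1)$, and any bounded set of half-edges is hit with probability $o(1)$. So we can realise all the explorations on one space with these branching processes, in such a way that for each fixed $t$, type $i$ agrees with its branching process up to time $t$ with probability $1-o(1)$.

Let $\mathcal S$ be the event that the branching processes of all types with constant $b_i$ survive. Let $\hat y_i$ solve $\hat y_i'=a_i(1/\hat y_i)\hat y_i$ with $\hat y_i(0)=1$. It is the limit of $y_i$ on bounded intervals. We show that on $\mathcal S$,
$$\hat K_i(t)/\hat y_i(t)\to W_i\in(0,\infty)\quad\text{in probability}.$$
This is a Seneta–Heyde theorem (compare [6]) with an explicit norming.

Once $\hat K_i(t)\ge1$, define $\Delta(t)$ by $\hat K_i(t)=\hat y_i(t+\Delta(t))$. Apply Proposition 7 with $\Gamma=1$ and initial values $K_1(t_0),K_2(t_0)$. As $n\to\infty$, the $i$th component of this solution tends to $\hat y_i(t+\Delta(t_0))$. Also $\lim_{t_0\to\infty}\limsup_n\mathbb P(\mathcal S\setminus\mathcal E)=0$. Hence on $\mathcal S$,
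$$\hat y_i(t+\Delta(t))/\hat y_i(t+\Delta(t_0))\to1$$
in probability as $t_0\to\infty$, uniformly in $t\ge t_0$. Since $(\log\hat y_i)'\ge c$, the family $\Delta(t)$ is Cauchy in probability and has a finite limit $\Delta$. Since $(\log\hat y_i)'\to\alpha_i$, the claim holds with $W_i=e^{\alpha_i\Delta}$.

In both cases, $K_i(t_0)/y_i(t_0)\to W_i$ in probability on $\mathcal S$, as $n\to\infty$ and then $t_0\to\infty$. Now apply Proposition 7 to the solution $y$ of Section 1, choosing first $\Gamma$ and then $t_0$ large. We obtain that
$$1_{\mathcal S}\sup_{H\le t\le T_n-H}\Big|\frac{K_i(t)}{y_i(t)}-W_i\Big|\quad\text{is negligible}. \tag{9}$$

## 5. The macroscopic phase

Assume $A_{i,n}/n\to p_i$. Then $y_i(T_n+s)/A_{i,n}\to z_i(s)$ locally uniformly, where
$$z_i'=a_i(z)z_i,\qquad z_i(0)=1,\qquad z=p_1z_1+p_2z_2 .$$
This system has a unique solution, since $a_i$ is bounded and locally Lipschitz on $(0,\infty)$.

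Given positive numbers $W_1,W_2$, consider continuous nondecreasing functions $u_1,u_2$ on $\mathbb R$ satisfying
$$\begin{gathered}u_i=F_i*f_i,\qquad f_i(s)=\int_{-\infty}^s\psi(x)\,du_i,\\ x=1-\frac{p_1u_1+p_2u_2}\mu>0,\qquad\lim_{s\to-\infty}\frac{u_i(s)}{z_i(s)}=W_i .\end{gathered} \tag{10}$$
This is a two-type version of the epidemic curve of [3, 5].

**Lemma 8.** *System (10) has at most one solution.*

*Proof.* Let $u,\tilde u$ be solutions. Define the positive linear operator
$$\mathcal I\varphi(s)=\psi(x(s))\varphi(s)+\int_{-\infty}^s\varphi\,d(-\psi\circ x).$$
Integration by parts gives $f_i=\mathcal Iu_i$ and
$$\tilde f_i-f_i=\mathcal I(\tilde u_i-u_i)+\int_{-\infty}^{\,\cdot}(\psi(\tilde x)-\psi(x))\,d\tilde u_i . \tag{$*$}$$
Put $r_i=\tilde u_i/u_i-1$, which tends to $0$ at $-\infty$, and $\|r\|=\max_i\sup_{s\le s_0}|r_i(s)|$. Take $s_0$ very negative. The constants below do not depend on it.

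For $x\in[1/2,1)$,
$$(1-x)\psi'(x)\le C(1-x)\,\mathbb E\big[(D^*)^2e^{-(1-x)D^*}\big]\le C\omega(1-x).$$
On $(-\infty,s_0]$ we have $1-x\asymp1-\tilde x\asymp z$, so $|\psi(\tilde x)-\psi(x)|\le C\|r\|\,\omega(z)$. Convolving $(*)$ with $F_i$ and dividing by $u_i$ yields
$$r_i=Pr_i+\epsilon_i,\qquad P\varphi=\frac{F_i*\mathcal I(u_i\varphi)}{u_i},\qquad|\epsilon_i(s)|\le C\|r\|\sum_{j\ge0}e^{-cj}\omega(z(s-j)).$$

The operator $P$ is positive and $P1=1$, so it is a Markov kernel. From $s$, the chain picks $w$ with law $f_i(s-w)F_i(dw)/u_i(s)$ and moves to a point at most $s-w$. That law is bounded by $\nu F_i(dw)$. Choose $w_0>0$ with $\nu F_i(w_0)\le1/2$. Each step then moves left by at least $w_0$ with probability at least $1/2$.

So the chain tends to $-\infty$, and its expected number of visits to any unit interval is bounded. Iterating $r_i=Pr_i+\epsilon_i$ and using (3),
$$\|r\|\le C\|r\|\sum_{j\ge0}\omega(z(s_0-j))\le C\eta(z(s_0))\,\|r\| .$$
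Thus $\|r\|=0$ if $s_0$ is negative enough.

Now suppose that $u=\tilde u$ up to some time $s_1$. The function $\psi$ is Lipschitz on $[0,x(s_1)]$. By $(*)$, for $\delta\le1$, the quantity $\max_i\sup_{[s_1,s_1+\delta]}|\tilde u_i-u_i|$ is at most $C\max_iF_i(\delta)$ times itself. It therefore vanishes for small $\delta$. Hence $u=\tilde u$ everywhere. ∎

The solutions of (10), for all $(W_1,W_2)$, form a Borel subset of $C(\mathbb R)^2$, on which the map to $(W_1,W_2)$ is Borel and injective. By the Lusin–Souslin theorem, the solution depends measurably on $(W_1,W_2)$.

**Lemma 9.** *Almost surely on $\mathcal S$, system (10) with the $W_i$ of Section 4 has a solution. It satisfies $x(\infty)=\xi$ and $u_i(\infty)<\infty$. For fixed $s$, in probability on $\mathcal S$,*
$$x_n(T_n+s)\to x(s),\qquad\frac{N_i(T_n+s)}{A_{i,n}}\to\frac1\mu\int_{-\infty}^sg'(x)\,du_i .$$
*Moreover, $(B_i-R_i)(T_n+s)/A_{i,n}$ converges in probability on $\mathcal S$ to a limit that tends to $0$ as $s\to\infty$.*

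*Proof.* Include (9) among the families defining $\Omega_n$. Fix an outcome in $\mathcal S$ that lies in infinitely many $\Omega_n$, and restrict to those $n$. It suffices to prove convergence for such outcomes. Indeed, reverse Fatou then gives convergence in probability on $\mathcal S\cap\Omega_n$, and $\mathbb P(\Omega_n^c)$ is arbitrarily small.

Use (C2) with $L=A_{i,n}$, with $t_n=T_n-H$ for a large $H$, and with $x_0\to0$ slowly. Along a subsequence,
$$K_i((T_n+s)\wedge\sigma_n)/A_{i,n}\to k_i(s)$$
locally uniformly for both types, with $k_i$ continuous. By (9), $k_i/z_i\to W_i$ at $-\infty$. Put $x=(1-2(p_1k_1+p_2k_2)/\mu)^{1/2}$.

Consider $s$ with $x(s)>0$. Then $\sigma_n>T_n+s$ eventually. By Lemma 4, $\theta_n(T_n+\cdot)\to-\log x$ up to time $s$, and
$$B_i(T_n+s)/A_{i,n}\to\beta_i(s):=\int_{-\infty}^s\psi(x)\,dk_i .$$
Now (4) and (C4) give
$$k_i(s)=\iint_{r+w\le s}\frac{x(r+w)}{x(r)}\,\psi(x(r))\,dk_i(r)\,F_i(dw).$$
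Set $u_i(s)=\int_{-\infty}^sdk_i/x$. The last identity becomes $u_i=F_i*f_i$, and $\mu\,dx=-p_1du_1-p_2du_2$. So (10) holds as long as $x>0$. On this range $\sum_ip_if_i=\mu-g'(x)$, whence
$$\sum_ip_i(f_i-F_i*f_i)=\mu x-g'(x). \tag{$**$}$$

Suppose $x$ first reaches $\xi$ at a finite time $s_0$. Letting $s\uparrow s_0$ in $(**)$ gives $f_i(s_0)=F_i*f_i(s_0)$ whenever $p_i>0$. Since $F_i$ has no mass at $0$, each such $f_i$ is constant just before $s_0$. Then so is $x$, a contradiction. Hence $x>\xi$ everywhere, and $u$ solves (10). By Lemma 8 the limit does not depend on the subsequence. Lemma 4(c) gives the limit of $N_i$.

If $p_i>0$ then $f_i$ is bounded, so the left side of $(**)$ tends to $0$ as $s\to\infty$. As $x(\infty)<1$, we get $x(\infty)=\xi$. Choose $s_1$ with $\psi(x(s_1))<1$. For $s>s_1$ and either type,
$$u_i(s)\le f_i(s)\le\nu u_i(s_1)+\psi(x(s_1))\,u_i(s).$$
So $u_i$ is bounded, and hence so is $\beta_i$. By (C1), the last limit in the lemma is $(\beta_i-F_i*\beta_i)(s)$, which tends to $0$. ∎

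## 6. Proof of Theorem 1

Define
$$G_i=\frac1\mu\int_{-\infty}^\infty g'(x)\,du_i\in(0,\infty). \tag{11}$$

**The final phase.** We bound late infections by counting paths, as in Janson [10]. At a given time, let $\ell'$ be the number of unpaired half-edges. Suppose that
$$\frac1{\ell'-1}\sum_{v\text{ uninfected}}d_v(d_v-1)\le\gamma<1 .$$
Fix an active half-edge $e$. Let $n'$ be the number of uninfected vertices of degree at least 2, so that $2n'\le\ell'-1$.

Consider sequences of $r\le n'$ distinct uninfected vertices, each with an entry half-edge and a different exit half-edge. By Maclaurin's inequality, their number is at most
$$\big(\gamma(\ell'-1)\big)^r\prod_{j<r}\Big(1-\frac j{n'}\Big)\le\gamma^r\prod_{j<r}(\ell'-1-2j).$$
Each forms a path starting from $e$ with probability $\prod_{j<r}(\ell'-1-2j)^{-1}$. Every vertex later infected through $e$ contains the partner of the last exit half-edge of such a path, where $e$ itself plays this role for $r=0$. So the expected number of these vertices is at most $1/(1-\gamma)$.

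Apply this at time $T_n+s$ with $\gamma=(1+\psi(\xi))/2$. By Lemmas 4(b) and 9, the probability that $\mathcal S$ occurs and the hypothesis fails tends to $0$, as $n\to\infty$ and then $s\to\infty$. The number of active type $i$ half-edges is at most $B_i-R_i$. Lemma 9 and the conditional Markov inequality show that $(N_i-N_i(T_n+s))/A_{i,n}\to0$ in probability on $\mathcal S$, in the same double limit. Thus
$$N_i/A_{i,n}\to G_i\quad\text{in probability on }\mathcal S. \tag{12}$$

Off $\mathcal S$, some branching process dies out and $\min(N_1,N_2)=O_P(1)$. Hence $\mathbb P(\mathcal G_n\triangle\mathcal S)\to0$, which proves the limit law. Passing to subsequences gives $N_i\asymp_PA_{i,n}$ in general.

**Part (i).** Let $p_1=0$. We have $z_i(s+r)/z_i(s)\to e^{\alpha_ir}$ as $s\to-\infty$. So if $(u_1,u_2)$ solves (10), then for $q>0$ and $r\in\mathbb R$, the pair $(q\,u_1(\cdot+r),u_2(\cdot+r))$ solves it with constants $(qe^{\alpha_1r}W_1,e^{\alpha_2r}W_2)$. This operation multiplies $G_1$ by $q$. By uniqueness, $G_1=C_*W_1W_2^{-\rho}$.

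For exponential laws put $q_i=f_i-u_i$. Then (10) gives
$$u_i'=\lambda_iq_i,\qquad q_i'=\lambda_i(\psi(x)-1)q_i .$$
So $Q=q_1/q_2^\rho$ is constant; a similar invariant is used in [2]. Here $a_1=\rho a_2$, so $z_1=z_2^\rho$. Also $q_i\sim(\nu-1)u_i$ at $-\infty$. Therefore $Q=(\nu-1)^{1-\rho}W_1W_2^{-\rho}$. By $(**)$, $q_2=\mu x-g'(x)$. Finally $du_1=\rho Qq_2^{\rho-1}du_2$ and $du_2=-\mu\,dx$. Substituting in (11) gives $G_1=QJ$.

**Part (ii).** If $F_1=F_2$, then $z_1=z_2$. Put $\bar u=p_1u_1+p_2u_2$ and $\bar W=p_1W_1+p_2W_2$. The pair $(W_i\bar u/\bar W)_{i=1,2}$ also solves (10), so it equals $u$. Hence $G_i=(W_i/\bar W)\int_\xi^1g'=\zeta W_i/\bar W$.

**Random seeds.** Condition on the seeds and average. Each branching process then has a $D$-distributed number of ancestors, so $\mathbb P(\mathcal S)=\zeta^2$. This is also the limiting probability that both seeds lie in the giant component. On $\mathcal S^c$, some seed has a component of size $O_P(1)$. So the two events agree up to probability $o(1)$.

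**Simple graphs.** Under (A), the multigraph is simple with probability tending to $e^{-\nu/2-\nu^2/4}$ [9]. Take random seeds, and condition on the exploration up to a fixed time being a given finite forest with given clocks. The remaining pairing is a configuration model satisfying (A) with the same $D$. With probability $1-o(1)$ it joins no two explored vertices. So the conditional probability of simplicity has the same limit.

Simplicity is therefore asymptotically independent of the branching processes up to any fixed time, and hence of $\mathcal S$ and the $W_i$. Together with (12), this gives the same limit law conditionally on simplicity. ∎

## 7. Proofs of Theorems 2 and 3

### Proof of Theorem 3

For random seeds, (2) gives $\log A_{i,n}=(\alpha_i+o(1))T_n$. If $\alpha_1<\alpha_2$, it follows that $A_{1,n}=n^{\rho+o(1)}$ and $A_{2,n}\sim n$.

Now assume (B) and allow any seeds. We have $0\le\alpha_{i,n}-a_{i,n}(h)\le C\,\mathbb E[D_n^*\min(1,hD_n^*)]$. By (2),
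$$\int_H^{T_n-H}\big(\alpha_{i,n}-a_{i,n}(h_i)\big)\,dt\le C\,\mathbb E\big[D_n^*\log(1+e^{-cH}D_n^*)\big]. \tag{13}$$
By (B), the right side is bounded for $H=0$ and tends to $0$ as $H\to\infty$, uniformly in $n$. Thus $A_{i,n}\asymp b_ie^{\alpha_{i,n}T_n}$, and so
$$T_n=\min_i\frac{\log(n/b_i)}{\alpha_{i,n}}+O(1).$$
Together with Theorem 1, this proves (b).

For random seeds with $\alpha_1<\alpha_2$, the integrals over $[0,H]$ and $[T_n-H,T_n]$ converge as $n\to\infty$. With (13), this gives $A_{i,n}\sim\exp(\alpha_{i,n}T_n-\hat\gamma_i-\gamma_i)$, where
$$\hat\gamma_i=\int_0^\infty\big(\alpha_i-a_i(1/\hat y_i)\big)dt<\infty,\qquad\gamma_i=\int_{-\infty}^0\big(\alpha_i-a_i(z)\big)ds<\infty .$$
Since $A_{2,n}\sim n$,
$$A_{1,n}/n^{\rho_n}\to\exp\big(\rho(\hat\gamma_2+\gamma_2)-\hat\gamma_1-\gamma_1\big). \tag{14}$$
This completes (a).

For (c), take i.i.d. degrees, adding 1 to one of them if the sum is odd. Then (A) and (B) hold almost surely. Moreover $(\nu_n-\nu)\log n\to0$ in probability. To see this, truncate $X=D^2$, and likewise $X=D$, at $\sqrt n$. The truncated average has variance $O(n^{-1/2})$, while
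$$\log n\cdot\mathbb E[X;X>\sqrt n]\le2\,\mathbb E[X\log X;X>\sqrt n]\to0 .$$
The graph $G(n,\nu/n)$ is uniform given its degrees. These satisfy (A) and (B) in probability with $D$ Poisson, and $\nu_n-\nu=O_P(n^{-1/2})$.

In both cases $(\alpha_{i,n}-\alpha_i)\log n\to0$ in probability. Condition on the degrees, pass to almost surely convergent subsequences, and apply (a) and (b). ∎

### Proof of Theorem 2

(a) Here $a_{1,n}=\rho a_{2,n}$ and $y_1(0)=y_2(0)=1$. Whenever $y_1=y_2$, we have $y_1'<y_2'$. So $y_1\le y_2$ and $h_1\ge h_2$ throughout. Consequently
$$\rho\log y_2(t)-\log y_1(t)=\int_0^t\big(a_{1,n}(h_2)-a_{1,n}(h_1)\big)\ge0 .$$
Thus $y_2^{c_0}\le y_1\le y_2^\rho$ for a constant $c_0\in(0,\rho]$, and $n/2\le y_2(T_n)\le n$.

By (2), the integrand equals $\lambda_1(m_n(h_2)-m_n(h_1))$ outside bounded intervals at the two ends of $[0,T_n]$. Hence
$$\log\frac{n^\rho}{A_{1,n}}=O(1)+\frac{\lambda_1}\ell\sum_vd_v(d_v-1)\,I(d_v),\qquad I(d)=\int_0^{T_n}e^{-d\bar y/n}\big(e^{-d/y_2}-e^{-d/y_1}\big)dt .$$

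Replace $e^{-d/y_i}$ by $1\{y_i>d\}$, and $e^{-d\bar y/n}$ by $1\{y_2\le n/d\}$. The $y_i$ grow at exponential rates in $[c,C]$, and $y_2\le\bar y\le2y_2$. So these replacements change $I(d)$ by $O(1)$, uniformly in $d$ and $n$. For $d\ge2$ we obtain
$$I(d)=O(1)+\mathrm{Leb}\{t\in[0,T_n]:\ y_1\le d<y_2\le n/d\}.$$
This set contains $\{d<y_2\le\min(d^{1/\rho},n/d)\}$ and is contained in $\{d<y_2\le\min(d^{1/c_0},n/d)\}$. Both have measure within constant factors of $\log^+\min(d,n/d^2)$. This proves the two-sided bound.

The criterion now follows from Theorem 1. If $\mathbb E[D^2\log^+D]=\infty$, then $\Lambda_n\to\infty$ by Fatou's lemma, so $N_1=o_P(n^\rho)$.

(b) In (14) we have $\rho_n=\rho$ and $\gamma_1=\rho\gamma_2$. Also $\hat y_i(t)\sim e^{\alpha_it-\hat\gamma_i}$. On survival, the population size of the branching process is $(\nu-1+o(1))\hat K_i(t)$ by the strong law. So $Z_i=(\nu-1)e^{-\hat\gamma_i}W_i$. Theorem 1(i) gives
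$$\frac{N_1}{n^\rho}\xrightarrow{d}e^{\rho\hat\gamma_2-\hat\gamma_1}(\nu-1)^{1-\rho}J\,W_1W_2^{-\rho}=JZ_1Z_2^{-\rho}.\qquad∎$$
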